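# Zero Forcing Has No Polynomial Kernel and Is WK[1]-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zero Forcing asks for at most $d$ vertices from which a graph can be marked completely, where a marked vertex with a single unmarked neighbor marks that neighbor. The problem is fixed-parameter tractable in $d$, and Göttlicher, Hofmann and Niederbudde recently asked whether it has a polynomial kernel. We show that it does not, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. More precisely, Zero Forcing is complete for WK[1], so it is not expected to have a polynomial Turing kernel either. Under the nonuniform nondeterministic Exponential Time Hypothesis, even kernels of size $2^{o(d)}$ are impossible. The lower bounds rest on a gadget in which $O(r)$ forcing chains perform a binary search in a table with $2^r$ entries. Membership in WK[1] rests on a rigidity property: any two systems of at most $K$ forcing chains differ in only $O(K^3)$ edges, regardless of the size of the graph.

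## 1 Introduction

Zero Forcing is a graph problem defined by a single propagation rule. Some vertices are selected and marked. Whenever a marked vertex has exactly one unmarked neighbor, it *forces* this neighbor, which becomes marked. The question is whether $d$ selected vertices suffice to mark the whole graph. The problem arose in the study of minimum rank [2] and in quantum control [9], and the same rule drives Power Dominating Set.

Zero Forcing is NP-complete [20] but fixed-parameter tractable in $d$ [1, 5, 19]. This makes it an exception among its relatives. Power Dominating Set is W[P]-complete [6]. Göttlicher, Hofmann and Niederbudde [16] proved that Zero Forcing also becomes W[P]-complete if some vertices are pre-marked, or if a vertex may force two neighbors at once.

For a fixed-parameter tractable problem, the next question is how far its instances can be shrunk in polynomial time. Scheffler's algorithm [19] yields a kernel of size $2^{O(d^2)}$. Göttlicher et al. gave a polynomial kernel for any fixed number of propagation rounds and ruled one out for Connected Zero Forcing. They left the standard problem open. Their lower bound encodes domination through the connectivity requirement, so it says nothing about the forcing rule alone.

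We settle this question and determine the exact place of Zero Forcing in the kernelization hierarchy of Hermelin et al. [18]. Table 1 summarizes the results.

**Table 1.** Preprocessing for forcing problems. Lower bounds are conditional. New results are in bold.

| Problem | Parameter | Status |
|---|---|---|
| $\ell$-round $k$-Forcing, fixed $\ell,k$ | $d$ | polynomial kernel [16] |
| Connected Zero Forcing | $d$ | no polynomial kernel [16] |
| Zero Forcing | $d$ | **WK[1]-complete** (Thm. 10); **no polynomial kernel, no kernel of size $2^{o(d)}$** (Thm. 12) |
| Pre-Marked Zero Forcing | $\lvert P\rvert+d$ | **WK[1]-complete** (Thm. 10) |
| Pre-Marked Zero Forcing | $d$ | W[P]-complete [16] |

The obstacle to a lower bound is that each vertex forces at most once. A yes-instance is therefore covered by $d$ paths, its forcing chains. The circuit simulations in [6, 16] spend a new chain on every AND-gate, which is too expensive here. We keep their use of a marked vertex as an AND-gate, but reuse the same chains throughout a large binary tree. Two groups of chains enter the tree from opposite sides. At each level, one extra force lets one group pass half of what remains. The vertex that supplies this force is adjacent to exponentially many possible targets. It finds the right one because all the others are already marked.

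The closest related results concern Directed Feedback Vertex Set. Two recent preprints [21, 22] show that it has no polynomial kernel, and [22] proves it WK[1]-hard. Our proofs do not use these results. We know of no direct way to transfer them, since yes-instances of Zero Forcing must have pathwidth at most $d$.

Section 2 fixes notation, and Section 3 develops two reduction tools. Section 4 proves WK[1]-hardness and Section 5 proves membership. Section 6 derives the bounds on kernel size, and Section 7 concludes.

## 2 Preliminaries

Graphs are simple and undirected. We write $N(v)$ and $N[v]$ for open and closed neighborhoods and extend this notation to sets by taking unions. Logarithms are to base two.

**Forcing Processes.** A set $S\subseteq V(G)$ is a *zero forcing set* if repeated forcing from $S$ marks all vertices. Marking additional vertices never hurts. Zero Forcing asks whether $G$ has a zero forcing set of size at most $d$. In Pre-Marked Zero Forcing we are also given $P\subseteq V(G)$, and we ask for a set $S$ with $|S|\le d$ such that $S\cup P$ is a zero forcing set.

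A *forcing process* $Q$ consists of an initial set and a sequence of single forces that marks all remaining vertices. We write $u\to v$ or $Q(u)=v$ if $u$ forces $v$. Every vertex forces at most once and is forced at most once. The forces thus partition $V(G)$ into directed paths, called *chains*. Each chain starts at an initial vertex and ends at a *terminal* vertex, which does not force.

The *reversal* $\bar Q$ starts from the terminal vertices and performs all forces backwards and in the opposite order. It is again a forcing process [3]. Indeed, if $u\to v$ is a force of $Q$, then no other neighbor of $v$ has forced earlier, as $v$ was still unmarked. So these neighbors and $v$ itself are marked when $\bar Q$ reaches $v\to u$.

A *fort* [14] is a nonempty set $F$ such that no vertex outside $F$ has exactly one neighbor in $F$. The first marked vertex of a fort cannot have been forced, so every zero forcing set meets every fort. Conversely, if forcing gets stuck, the unmarked vertices form a fort.

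We use three known facts about $n$-vertex graphs.

- A graph with a zero forcing set of size $d$ has pathwidth at most $d$ [4].
- A path decomposition of width $O(\log^2 n)$ times the pathwidth can be computed in polynomial time [7].
- Zero Forcing can be decided in time $2^{O(d^2)}n^{O(1)}$ [19].

**Kernelization.** A *compression of size $f$* maps an instance with parameter $d$, in polynomial time, to an equivalent instance of some fixed language with at most $f(d)$ bits. A kernel is a compression into the same problem. A *polynomial Turing compression* is a polynomial-time algorithm with oracle queries of size $d^{O(1)}$. Polynomial Turing kernels are a special case.

A *polynomial parameter transformation* (PPT) is a polynomial-time many-one reduction whose new parameter is polynomially bounded in the old one. Hermelin et al. [18] introduced the class WK[1], which is closed under PPTs. They showed that finding a clique of size $c$ in an $n$-vertex graph, with parameter $c\log n$, is complete for it. They conjecture that no WK[1]-hard problem has a polynomial Turing kernel.

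The *nonuniform nondeterministic Exponential Time Hypothesis* (cf. [11]) states that, for some $\varepsilon>0$, unsatisfiability of 3-CNF formulas on $n$ variables cannot be recognized by nondeterministic circuits of size $O(2^{\varepsilon n})$.

## 3 Two Reduction Tools

We first restate WK[1] in a form that suits both of our reductions. We then show that pre-marked vertices may be used freely, as long as they count towards the parameter.

### 3.1 Table Satisfiability

An instance of Table Satisfiability consists of Boolean variables $x_1,\dots,x_N$ and a list of constraints. A constraint of *arity* $r\ge1$ has a *scope* of $r$ distinct variables and an explicit truth table with $2^r$ rows. The question is whether some assignment satisfies all constraints. The parameter $s$ is $N$ plus the sum of all arities.

**Lemma 1.** *Table Satisfiability is WK[1]-complete.*

*Proof.* To find a clique of size $c\ge2$ in an $n$-vertex graph, use $c$ blocks of $\lceil\log n\rceil$ variables. For each pair of blocks, add a constraint stating that they encode adjacent vertices. Each table has at most $4n^2$ rows, and $s=O(c^2\log n)$.

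Conversely, given $q\le s$ constraints, create a vertex for each accepting row of each table. Join two rows of different tables if they agree on their common variables. The instance is satisfiable if and only if this graph has a clique of size $q$. The graph has at most $q2^s$ vertices, so the new parameter is $O(s^2)$. ∎

### 3.2 Eliminating Pre-Marked Vertices

Every solution can be reversed, so a gadget cannot dictate that chains start at particular vertices. It can, however, make $|P|$ chains run in a common direction, and this is enough.

**Lemma 2.** *Every instance $(G,P,d)$ of Pre-Marked Zero Forcing with $|P|\ge2$ can be transformed in polynomial time into an equivalent instance $(G',|P|+d)$ of Zero Forcing.*

*Proof.* We may assume $d\le|V(G)|$. Let $m=|P|$, $d'=m+d$ and $L=4d'+4$. We obtain $G'$ by adding disjoint cliques $C_1,\dots,C_L$ of size $m$. Consecutive cliques are joined by a perfect matching, and so are $C_L$ and $P$.

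*Solution in $G$ ⇒ solution in $G'$.* Starting from $C_1$, each clique forces the next one, and $C_L$ marks $P$. So if $S\cup P$ is a zero forcing set of $G$, then $S\cup C_1$ is one of $G'$.

*Solution in $G'$ ⇒ solution in $G$.* Fix a forcing process of $G'$ with at most $d'$ chains.

All forces between two consecutive cliques have the same direction. Otherwise, a vertex of the first clique forces some $y$ in the second, and a vertex of the second forces some $y'$ in the first. The former force requires $y'$ to be marked before $y$, and the latter requires the opposite.

The cliques $C_2,\dots,C_{L-1}$ form $2d'+1$ disjoint consecutive pairs. Some pair $B,C$ therefore contains no initial or terminal vertex. Let $X\in\{B,C\}$. After the first force performed by a vertex of $X$, all of $X$ is marked. Hence only this first force can stay inside $X$. Since $m\ge2$, at least one force leaves $X$, and at least one enters it. By the previous paragraph, all entering forces come from one neighboring clique and all leaving forces go to the other.

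Name the pair so that forces go from $B$ to $C$. No vertex of $C$ is marked before some vertex of $B$ has forced. The first vertex of $B$ to force thus has an unmarked neighbor in $C$ and must force that neighbor. Consequently no force stays inside $B$, and all $m$ vertices of $B$ force into $C$.

The matching between $B$ and $C$ is an edge cut of $G'$, and one of its sides contains only added vertices. No chain crosses from $C$ to $B$, so $m$ distinct chains cross this cut. After reversing the process if necessary, these $m$ chains start outside $G$. The set $S$ of initial vertices in $G$ then has size at most $d$. Every force into $V(G)\setminus P$ is performed by a vertex of $G$, so $S\cup P$ is a zero forcing set of $G$. ∎

## 4 Hardness of Zero Forcing

We reduce Table Satisfiability to Pre-Marked Zero Forcing. The selected vertices encode an assignment. Each table becomes a binary tree, and forcing marks every node of this tree except those on the path to the row chosen by the assignment. Nodes come in pairs, which keeps the guards of a child from forcing its parent.

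**Construction.** Consider an instance with variables $x_1,\dots,x_N$. We create two *root* vertices $z^1_\epsilon,z^2_\epsilon$, where $\epsilon$ is the empty string. For each variable $x_i$ we add the following vertices.

- For each $b\in\{0,1\}$, a *literal pair* $L_{i,b}=\{v^1_{i,b},v^2_{i,b}\}$ and a pre-marked vertex $h_{i,b}$ adjacent to both vertices of the pair.
- A pre-marked vertex $e_i$ adjacent to $v^1_{i,0}$, $v^1_{i,1}$ and both root vertices.

For each constraint with scope $(x_{i_1},\dots,x_{i_r})$ we add a separate *lookup gadget*. All gadgets share the root vertices.

1. For each binary string $\sigma$ with $1\le|\sigma|\le r$ and each $c\in\{1,2\}$, create a *node* $z^c_\sigma$ and two *guards* $\lambda^c_\sigma,\rho^c_\sigma$.
2. For each depth $j\in\{1,\dots,r\}$ and each $c$, create a path called a *rail*. It runs through the triples $\lambda^c_\sigma,z^c_\sigma,\rho^c_\sigma$ with $|\sigma|=j$, from left to right in lexicographic order of $\sigma$. Pre-mark both ends of the rail.
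3. For $|\sigma|<r$, join each guard of $\sigma0$ and of $\sigma1$ to both $z^1_\sigma$ and $z^2_\sigma$.
4. For each depth $j$, each $b\in\{0,1\}$ and each $c$, create a pre-marked *switch* $w^c_{j,b}$. Join it to all nodes $z^c_\sigma$ with $|\sigma|=j$ and last bit $b$, and to both vertices of $L_{i_j,1-b}$.

For example, a rail of depth two is the path
$$\lambda_{00}\,z_{00}\,\rho_{00}\;\;\lambda_{01}\,z_{01}\,\rho_{01}\;\;\lambda_{10}\,z_{10}\,\rho_{10}\;\;\lambda_{11}\,z_{11}\,\rho_{11},$$
and only $\lambda_{00}$ and $\rho_{11}$ are pre-marked on it.

Finally, we add pre-marked *testers* $t^1,t^2$. The tester $t^c$ is adjacent to $z^c_\epsilon$. In every gadget, it is also adjacent to $z^1_a$ and $z^2_a$ for every rejecting row $a\in\{0,1\}^r$.

Call the resulting graph $G$, let $P$ be its set of pre-marked vertices, and set $d=N$. A gadget of arity $r$ has $O(2^r)$ vertices, but only $8r$ of them are pre-marked. So $G$ can be built in polynomial time, and $|P|+d\le8s+2$.

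**Sweeping a Subtree.** Fix one gadget and a string $\sigma$ with $|\sigma|\le r$. On each rail of depth greater than $|\sigma|$, the triples whose strings extend $\sigma$ form a subpath, the *$\sigma$-segment*. We call $\sigma$ *open on the left* if, on each such rail, the first vertex of the $\sigma$-segment and all vertices to its left are marked. We define *open on the right* symmetrically. Initially, $\epsilon$ is open on both sides.

**Lemma 3.** *Suppose that $z^1_\sigma$ and $z^2_\sigma$ are marked and that $\sigma$ is open on the left. Then forcing marks every $\sigma$-segment and the next vertex to its right, if there is one. The symmetric statement holds if $\sigma$ is open on the right.*

*Proof.* We use induction on $r-|\sigma|$. There is nothing to prove for $|\sigma|=r$. Otherwise we treat $\tau=\sigma0$ and then $\tau=\sigma1$, for both values of $c$. At the start of each of these two steps, $\tau$ is open on the left, and $\lambda^c_\tau$ and all rail vertices to its left are marked. Below, we skip any force whose target is already marked.

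The only neighbors of $\lambda^c_\tau$ off its rail are $z^1_\sigma$ and $z^2_\sigma$, so it forces $z^c_\tau$. By induction, forcing now marks the $\tau$-segments and the next vertices to their right. In particular, all guards of $\tau0$ and $\tau1$ are marked, if these exist.

Switches and testers are pre-marked. Hence $z^c_\tau$ forces $\rho^c_\tau$, which in turn forces the next vertex on its rail, if there is one. After the step for $\sigma0$, this establishes the starting condition for $\sigma1$. After the step for $\sigma1$, it establishes the claim. ∎

**Lemma 4.** *The instance of Table Satisfiability is satisfiable if and only if $(G,P,N)$ is a yes-instance of Pre-Marked Zero Forcing.*

*Proof. Satisfying assignment to forcing set.* Let $\alpha$ be a satisfying assignment, and select $v^1_{i,\alpha_i}$ for every $i$. The vertices $h_{i,\alpha_i}$ force the other vertex of each true literal pair.

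Fix a gadget, and let $a=\alpha_{i_1}\cdots\alpha_{i_r}$ be the row chosen by $\alpha$. We show by induction on $j$ that the prefix $a_1\cdots a_j$ becomes open on both sides. This holds for $j=0$. Suppose that $\sigma=a_1\cdots a_{j-1}$ is open on both sides. By symmetry, let $a_j=1$.

On the rails of depth $j$, all nodes other than those of $\sigma0$ and $\sigma1$ are marked. The switch $w^c_{j,0}$ is adjacent to the marked pair $L_{i_j,1}$ and to the nodes with last bit $0$. Its only possibly unmarked neighbor is therefore $z^c_{\sigma0}$, and it forces this node.

The string $\sigma0$ is open on the left because $\sigma$ is. By Lemma 3, forcing makes $\sigma1$ open on the left. It is open on the right because $\sigma$ is. This completes the induction.

The step $j=r$ also shows that all nodes of depth $r$, except possibly $z^1_a$ and $z^2_a$, become marked. As $a$ is an accepting row, the nodes of all rejecting rows are marked. This holds in every gadget, so the testers force both root vertices.

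Lemma 3 with $\sigma=\epsilon$ now marks all rails. Finally, $e_i$ forces $v^1_{i,1-\alpha_i}$, and $h_{i,1-\alpha_i}$ forces $v^2_{i,1-\alpha_i}$. All vertices are marked.

*Forcing set to satisfying assignment.* Let $S\cup P$ be a zero forcing set with $|S|\le N$. Each set $F_i=L_{i,0}\cup L_{i,1}$ is a fort, since $h_{i,0}$, $h_{i,1}$, $e_i$ and every adjacent switch have two neighbors in it. These $N$ forts are pairwise disjoint and avoid $P$. So $S$ consists of exactly one vertex from each $F_i$. Define $\alpha_i$ so that $L_{i,\alpha_i}$ meets $S$.

Suppose that $\alpha$ violates a constraint, and let $a$ be the corresponding rejecting row. Let $F$ consist of all false pairs $L_{i,1-\alpha_i}$ and, in the gadget of this constraint, the vertices $z^1_\sigma,z^2_\sigma$ for all prefixes $\sigma$ of $a$. This includes both root vertices. We check every type of vertex that can have a neighbor in $F$.

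- A vertex $h_{i,b}$ has zero or two neighbors in $F$. A vertex $e_i$ is adjacent to both root vertices.
- Each tester is adjacent to $z^1_a$ and $z^2_a$.
- A guard is adjacent to both nodes of its parent string. If these are not in $F$, then neither is its own node, and it has no neighbor in $F$.
- A switch is adjacent to both vertices of its literal pair, so it suffices to consider a switch $w^c_{j,b}$ adjacent to a node in $F$. Then $b=a_j=\alpha_{i_j}$. Its literal pair $L_{i_j,1-b}$ is false and hence lies in $F$.

So $F$ is a fort disjoint from $S\cup P$, a contradiction. ∎

Lemmas 1, 2 and 4 together give the lower bound.

**Theorem 5.** *Every instance of Table Satisfiability with parameter $s$ can be transformed in polynomial time into an equivalent instance of Zero Forcing with solution size at most $8s+2$. In particular, Zero Forcing is WK[1]-hard.*

## 5 Zero Forcing is in WK[1]

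For membership we need a short description of a solution that can be verified by a few table lookups. The selected vertices are a short description, but they do not reveal whether the forcing process succeeds. Instead, we compute an approximate solution and describe a true solution by how it deviates from the approximate one.

**A Reference Process.** The following lemma is due to Cameron et al. [10], with a better constant. We include a short proof.

**Lemma 6.** *Given a graph, an integer $d$ and a path decomposition of width $w$, we can in polynomial time either find a zero forcing set of size at most $4(w+1)(d+1)$ or conclude that none of size $d$ exists.*

*Proof.* Let the bags be $X_1,\dots,X_p$, and put $X_0=X_{p+1}=\emptyset$. Let $V(i,j)$ be the set of vertices that occur only in bags strictly between $i$ and $j$. All its outside neighbors lie in $X_i\cup X_j$. It contains no fort if and only if its complement is a zero forcing set, which we can test.

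Start with $i=0$. While $i\le p$, take the largest $j\le p+1$ such that $V(i,j)$ contains no fort, and run the forcing process from its complement. Select $X_i\cup X_j$ and all vertices that $X_i\cup X_j$ forces in this run. Then continue with $i=j+1$.

Each iteration selects at most $4(w+1)$ vertices. If $j\le p$, then $V(i,j+1)$ contains a fort, and the forts of different iterations are disjoint. We can therefore reject if there are more than $d+1$ iterations.

Every unselected vertex lies in one of the sets $V(i,j)$ chosen above. The forces performed by vertices of that set remain valid when we start from the selection. Thus the selection is a zero forcing set. ∎

**Rigidity of Forcing Chains.** We view the forces of a process as a matching between forcing and forced vertices. Two matchings can be compared along alternating paths, and here these paths are monotone in time.

**Lemma 7.** *Let $Q$ and $R$ be forcing processes of the same graph, each with at most $K$ chains. Then at most $6K^3$ forces of $Q$ use an edge that lies on no chain of $R$.*

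*Proof.* Define a digraph $D_R$ on $V(G)$. It has an arc from $Q(u)$ to $R(u)$ whenever $u$ forces in both processes and $Q(u)\ne R(u)$. All in-degrees and out-degrees are at most one.

Both ends of such an arc are neighbors of $u$. So $Q(u)$ is marked before $R(u)$ in $R$, and after $R(u)$ in $Q$. Hence $D_R$ is a disjoint union of paths. Along each path, the marking time in $R$ increases and the marking time in $Q$ decreases.

Let $x=Q(u)$ be the first vertex of a path with at least one arc. If $x$ is not initial in $R$, then $x=R(u')$ for some $u'\ne u$. Since $Q(u')\neq x$ and $x$ has no incoming arc, $u'$ must be terminal in $Q$. So $D_R$ has at most $2K$ paths with at least one arc. The same argument applies to $D_{\bar R}$.

Now consider the forces $u\to v$ of $Q$ whose edge lies on no chain of $R$. For at most $2K$ of them, $u$ is an end of a chain of $R$. For all others, $v$ has an outgoing arc in both $D_R$ and $D_{\bar R}$. Label such a vertex $v$ with its path in $D_R$, its path in $D_{\bar R}$ and its chain in $R$.

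Suppose that two such vertices $v,v'$ have the same label, with $v$ marked after $v'$ in $Q$. Then $v$ is marked before $v'$ in both $R$ and $\bar R$. This is impossible for two vertices on one chain. The labels are therefore distinct, and the total is at most $2K+(2K)^2K\le6K^3$. ∎

**Schedules.** Fix a reference process $R$ with $K\ge d$ chains. Number the vertices chain by chain, following the direction of each chain. A *schedule* is a partition of $V(G)$ into intervals of this numbering, called *pieces*. Each piece $J$ has an integer *time*, a set $U(J)$ of *forcers*, and one of four types.

- *Seed:* $J$ is a single vertex and $U(J)=\emptyset$.
- *Jump:* $J$ is a single vertex and $U(J)$ consists of one of its neighbors.
- *Forward:* $J$ contains no initial vertex of $R$, and $U(J)$ consists of the chain predecessors of its vertices.
- *Backward:* $J$ contains no terminal vertex of $R$, and $U(J)$ consists of the chain successors of its vertices.

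A schedule is *valid* if the following holds for all distinct pieces $J,J'$ with $N[U(J)]\cap J'\ne\emptyset$. Either $J'$ has a smaller time than $J$, or they have the same time and are both forward or both backward.

**Lemma 8.** *Let $m=d(6K^3+1)(d^2+2)$. The graph has a zero forcing set of size at most $d$ if and only if it has a valid schedule with at most $d$ seeds, at most $m$ pieces, and times in $\{0,\dots,m\}$.*

*Proof. Schedule to forcing set.* Select the seeds. We show by induction on $\tau$ that all pieces of time $\tau$ become marked. For a jump $\{v\}$ with forcer $u$, all of $N[u]\setminus\{v\}$ lies in pieces of smaller time, so $u$ can force $v$.

Let $U$ be the set of forcers of all forward pieces of time $\tau$. Process $U$ in the order in which its vertices force in $R$. Let $u\in U$ and $x\in N[u]\setminus\{R(u)\}$. By validity, either $x$ lies in a piece of smaller time, or $x=R(u')$ for some $u'\in U$. In the second case $u'$ was processed before $u$, because $R$ marks $x$ before $R(u)$. In both cases $x$ is marked, so $u$ can force $R(u)$ if that is still needed. The same argument with $\bar R$ handles the backward pieces.

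*Forcing set to schedule.* Let $Q$ be a forcing process with at most $d$ chains. Call a force of $Q$ *forward* if it is a force of $R$, *backward* if it is a force of $\bar R$, and a *jump* otherwise. By Lemma 7 there are at most $6K^3$ jumps. They divide the remaining sequence of forces into at most $6K^3+1$ *stretches*. Within a stretch, each chain of $Q$ follows a single chain of $R$ in a single direction.

Divide each stretch greedily into *phases*. Start a new phase at a force $u\to v$ if $N[u]$ contains a vertex $x$ that was marked in the current phase by a force of the opposite direction. Associate with this break the ordered pair formed by the $Q$-chains of $u$ and $x$.

We claim that no pair occurs twice in one stretch. Suppose otherwise, with witnesses $(u,x)$ at the earlier break and $(u',x')$ at the later one. By exchanging $R$ and $\bar R$ if necessary, we may assume that $u$ and $u'$ force forward. Then $u$ strictly precedes $u'$ on a chain of $R$. The vertex $x$ is marked before $x'$, and both are marked by backward forces of the same $Q$-chain. So $x'$ strictly precedes $x$ on a chain of $R$.

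Let $\mu(y)$ be the step at which $R$ marks $y$, with $\mu(y)=0$ for initial vertices. Then
$$\mu(x)<\mu(R(u))\le\mu(u')\le\mu(R(x'))\le\mu(x).$$
The first inequality holds because $x\in N[u]\setminus\{R(u)\}$. The third holds because $u'\in N[x']$. The other two follow from the order along the chains. This contradiction proves the claim, so each stretch has at most $d^2+1$ phases.

Make each jump a phase of its own, and number all phases in order, starting from one. Each initial vertex of $Q$ becomes a seed of time zero. The vertices that one chain of $Q$ marks in one phase become a piece of the corresponding type. Its time is the number of the phase, and its forcers are the vertices that forced it. There are at most $m$ pieces and at most $m$ phases.

If $N[U(J)]$ meets another piece $J'$ in a vertex $x$, then $x$ is marked before some force into $J$. So $J'$ has time at most that of $J$. If the times are equal, the greedy rule ensures that the two pieces have the same direction. Hence the schedule is valid. ∎

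**Lemma 9.** *There is a PPT from Zero Forcing to Table Satisfiability.*

*Proof.* Let $G$ have $n$ vertices, and assume $d\ge1$. If $n>2^{d^2}$, we solve the instance in polynomial time by [19] and output a trivial instance. Otherwise $\log n\le d^2$.

We either find a path decomposition of width $O(d\log^2n)$ or reject because the pathwidth exceeds $d$. Lemma 6 then either rejects or provides a process $R$ with $K=O(d^6)$ chains. If $K\le d$, we accept. It remains to express the existence of a schedule as in Lemma 8, where $m=d^{O(1)}$.

We list the pieces in the order of the vertex numbering and pad the list with empty pieces to length $m$. The *record* of piece $i$ stores:

- its type and its time;
- its forcer, if it is a jump;
- the number of vertices in the first $i$ pieces;
- the number of seeds among the first $i$ pieces.

A record consists of $O(\log(n+m))$ Boolean variables. Records $i-1$ and $i$ determine piece $i$ and its forcers, where record zero has both counters equal to zero.

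One constraint for each $i$ checks that piece $i$ is empty or is a legal piece of its type, that its time is in range, and that the counters are updated correctly. One constraint checks that the final counters equal $n$ and at most $d$, respectively. One constraint for each ordered pair of pieces checks validity.

Every constraint involves at most four records. As $d<K\le n$, its table has $(n+m)^{O(1)}=n^{O(1)}$ rows, each of which can be computed in polynomial time. The parameter is $O(m^2\log(n+m))=d^{O(1)}$. ∎

Theorem 5 and Lemma 9 classify Zero Forcing. For the pre-marked problem, Lemma 4 gives hardness. Lemma 2 gives membership, after adding isolated pre-marked vertices if $|P|<2$.

**Theorem 10.** *Zero Forcing parameterized by the solution size $d$ is WK[1]-complete. So is Pre-Marked Zero Forcing parameterized by $|P|+d$. In particular, a polynomial Turing kernel for either problem would give a polynomial Turing compression for every problem in WK[1].*

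## 6 Lower Bounds on Kernel Size

The reduction in Theorem 5 increases the parameter only linearly. This lets us exclude much more than polynomial kernels. We use the covering argument of Fortnow and Santhanam [15], in the sharper form of Dell and van Melkebeek [13].

**Lemma 11.** *Let $f$ map $t$-tuples of 3-CNF formulas on $n$ variables to strings of fewer than $t$ bits. Suppose that, for some language $L$, the image of a tuple lies in $L$ if and only if the tuple contains a satisfiable formula. Then there are $O(n^3)$ strings outside $L$ such that every unsatisfiable formula occurs in a tuple mapped to one of them.*

*Proof.* Viewed as sets of clauses, there are $2^{O(n^3)}$ formulas. Let $W\ne\emptyset$ be the set of unsatisfiable formulas not yet covered. There are fewer than $2^t$ possible images, so some string outside $L$ is the image of more than $(|W|/2)^t$ tuples in $W^t$. More than half of the formulas in $W$ occur in these tuples. We choose this string and repeat. ∎

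**Theorem 12.** *Consider Zero Forcing parameterized by the solution size $d$.*

1. *It has no polynomial compression, and hence no polynomial kernel, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.*
2. *It has no compression of size $2^{o(d)}$ unless the nonuniform nondeterministic Exponential Time Hypothesis fails.*

*Proof.* Fix positive integers $D$ and $\beta$. Let $\varphi_a$, for $a\in\{0,1\}^D$, be 3-CNF formulas on the same $n$ variables. Split these variables into $g=\lceil n/\beta\rceil$ blocks of size at most $\beta$, and introduce $D$ further variables that encode $a$.

For each nonempty set of at most three blocks, create a constraint on these blocks and the variables encoding $a$. It accepts a row if the row satisfies all clauses of $\varphi_a$ whose variables lie in these blocks. The resulting instance is satisfiable if and only if some $\varphi_a$ is. By Theorem 5 we obtain an equivalent instance of Zero Forcing with
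$$d=O\big(n+g^3(D+\beta)\big),$$
in time polynomial in $n$ and $2^{D+\beta}$.

Suppose that a compression shrinks every such instance to fewer than $t=2^D$ bits. Then Lemma 11 applies. To certify that $\varphi$ is unsatisfiable, a nondeterministic circuit guesses a tuple containing $\varphi$ and runs the construction and the compression. It then compares the result with the $O(n^3)$ hardwired strings. The circuit accepts exactly the unsatisfiable formulas, and its size is polynomial in $n$ and $2^{D+\beta}$.

For the first claim, suppose that the compression has size $O(d^c)$. Take $\beta=1$ and $D=\lceil(4c+1)\log n\rceil$. For large $n$ we have $d\le n^4$, so the output has fewer than $2^D$ bits. The circuits have polynomial size. Thus $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, which is equivalent to $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

For the second claim, fix $\delta>0$ and take $\beta=D=\lceil\delta n\rceil$. Then $g$ is bounded by a constant and $d=O_\delta(n)$. For large $n$, the output has $2^{o(n)}<2^D$ bits. The circuits have size $2^{O(\delta n)}$, where the constant in the exponent does not depend on $\delta$. Since $\delta$ is arbitrary, the hypothesis fails. ∎

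## 7 Conclusion

Zero Forcing is WK[1]-complete, and under the stated hypotheses it has no polynomial kernel and no kernel of size $2^{o(d)}$. This answers the question of Göttlicher, Hofmann and Niederbudde [16]. It also shows that the polynomial kernel they obtained depends on the round limit.

The two halves of the proof describe the same behavior of forcing chains. Any two small solutions differ in only a few places. Those places, however, can be chosen among exponentially many, and the choice is enough to read a table.

Several questions remain. The optimal kernel size lies between our lower bound and the upper bound $2^{O(d^2)}$. Our switches have large degree and our graphs are not planar, so graphs of bounded degree and planar graphs may still admit polynomial kernels. Finally, Lemma 7 concerns arbitrary forcing processes, and it would be useful to know whether it leads to faster exact algorithms or to local search methods with guarantees.
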